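# Deforming rank one modules over del Pezzo orders: a proof by transversality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoffmann and Reede proved that every torsion-free rank one module over a terminal del Pezzo order $\mathcal A\neq\mathcal O_{\mathbb P^2}$ on $\mathbb P^2$ deforms to a locally free one. We give a short proof by a single dimension count. The module is locally the cokernel of an $r\times(r+1)$ matrix over $\mathcal A$. Degenerate matrices have codimension at least three, so a general deformation on a surface avoids them. The proof works for terminal del Pezzo orders on any smooth projective surface.

## 1. Introduction

We work over $\mathbb C$. Definitions are recalled in Section 2.

### Known results

Hoffmann and Stuhler [HS, Theorem 3.6] showed that torsion-free generically simple modules over a nontrivial Azumaya algebra on a K3 or abelian surface deform to locally projective ones. Reede proved analogues for certain Azumaya algebras on Enriques and bielliptic surfaces [R1, R2]. For ramified orders the known result is the following.

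> **Theorem** (Hoffmann–Reede [HR, Theorem 4.2]). Let $\mathcal A\ne\mathcal O_{\mathbb P^2}$ be a terminal del Pezzo order on $\mathbb P^2$. Then every torsion-free $\mathcal A$-module $E$ of rank one can be deformed to a locally free $\mathcal A$-module.

The only proof I know of is the one in [HR]. It is an induction on the length of $E^{**}/E$, using a criterion of Artamkin [A] to lower that length. To apply the criterion, the quotient $E^{**}\to E^{**}/E$ must first be deformed into a suitable position. This takes three different arguments:

- at unramified points, the irreducibility of punctual Quot schemes [EL];
- at smooth points of the ramification curve, a classification and explicit deformation of certain ideals;
- at its nodes, a connectedness theorem for punctual Hilbert schemes, together with the equality of the ramification indices given by the classification in [CI].

### What is new

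We give a direct proof of the following more general statement.

**Theorem 1.** *Let $\mathcal A\neq\mathcal O_X$ be a terminal order on a smooth projective surface $X$, with $K_{\mathcal A}\cdot H<0$ for some ample divisor $H$. Let $E$ be a torsion-free $\mathcal A$-module of rank one. Then there are a smooth irreducible variety $Q$, a point $o\in Q$, and a flat family $\mathcal E$ of torsion-free $\mathcal A$-modules of rank one over $Q$, such that $\mathcal E_o\cong E$ and $\mathcal E_q$ is locally free over $\mathcal A$ for all $q$ in a dense open subset of $Q$.*

Every del Pezzo order satisfies $K_{\mathcal A}\cdot H<0$, so Theorem 1 contains the Hoffmann–Reede theorem. Since $Q$ is irreducible, it also gives at once their corollary that the locally free modules are dense in the moduli space.

The proof has no induction and uses none of the ingredients listed above. They are replaced by a count of matrices (Lemma 4) and one tangent space computation (Step 3 of Section 4). We also need neither the moduli space nor Ext groups and Serre duality for $\mathcal A$-modules.

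Lemmas 2 and 3 are versions of known facts; compare [HR, Lemmas 3.5 and 3.9]. We prove them here, and no result of [HR] is used. Counting degenerate matrices in a complete family is a classical method for ordinary sheaves; see for instance [LP]. Our argument also resembles the proof that a general deformation of a free curve avoids a given subset of codimension two [K, II.3.7]. The point for orders is that ramification may lower the codimension of the degenerate matrices to two, but only over a curve in $X$.

## 2. Definitions and standard facts

Let $X$ be a smooth connected projective surface with generic point $\eta$. For a coherent sheaf $F$ and a closed point $p$, write $F(p)=F_p/\mathfrak m_pF_p$ for the fibre. Modules are coherent left modules.

An *order* is a coherent torsion-free $\mathcal O_X$-algebra $\mathcal A$ such that $\mathcal A_\eta$ is a central division algebra over $\mathbb C(X)$. We denote the dimension of $\mathcal A_\eta$ by $n^2$. Since $X$ is normal, $\mathcal A\neq\mathcal O_X$ means $n\ge2$. The *rank* of an $\mathcal A$-module $F$ is the dimension of $F_\eta$ over $\mathcal A_\eta$.

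As in [HR], following [CI], a maximal order is *terminal* if its completion at each closed point has the following form. Let $R=\mathbb C[[u,v]]$, let $e,e',f$ be positive integers with $e'\mid e$, and let $\zeta$ be a primitive $e'$-th root of unity. Put $k=e/e'$ and
$$S=R\langle x,y\rangle/(x^{e'}-u,\ y^{e'}-v,\ yx-\zeta xy).$$
The local model is
$$A=M_f(B),\qquad B=\{(b_{ij})\in M_k(S): b_{ij}\in xS\text{ for }i>j\}.\tag{1}$$

In particular $\mathcal A$ is locally free over $\mathcal O_X$. It is Azumaya outside its ramification curve $D=\bigcup C_i$. At a general point of $C_i$ we have $e'=1$ and $n=ef$, the curve $C_i$ is given by $u=0$, and $e$ is the ramification index $e_i$. Put
$$K_{\mathcal A}=K_X+\sum_i(1-1/e_i)\,C_i .$$
The order is *del Pezzo* if $-K_{\mathcal A}$ is ample.

We use Grothendieck's Quot scheme, ordinary Serre duality, and the following textbook facts.

**(F1)** Over a discrete valuation ring, every finitely generated torsion-free module over a maximal order in a central division algebra is free [Re, Theorems 18.7 and 18.10]. Hence, if $F$ is a torsion-free $\mathcal A$-module and $\xi\in X$ has codimension at most one, then $F_\xi$ is free over $\mathcal A_\xi$.

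**(F2)** A torsion-free coherent sheaf on $X$ has local projective dimension at most one, and is locally free outside a finite set. Torsion-freeness is an open condition in flat families [HL, §1.1 and Proposition 2.3.1].

**(F3)** In a flat family of $\mathcal A$-modules, any lift of a local $\mathcal A$-basis of a fibre is again a local basis. Over a local Artin ring, a map of flat modules that is injective modulo the maximal ideal is injective with flat cokernel. These follow from Nakayama's lemma and the local criterion of flatness.

## 3. Three lemmas

From now on $\mathcal A$ and $E$ are as in Theorem 1.

**Lemma 2.** *If a torsion-free $\mathcal A$-module $F$ of rank $r$ is locally free over $\mathcal O_X$ at a closed point $p$, then $F\cong\mathcal A^r$ near $p$.*

*Proof.* Let $M$ be the completion of $F_p$. It is a module over the algebra $A$ of (1) and is free over $R$.

Let $t\in B$ be the matrix with $1$ in the positions $(i,i+1)$, with $x$ in position $(k,1)$, and with zeros elsewhere. Then $t^e=u$, and $tB$ is the two-sided ideal of those matrices in $B$ whose diagonal entries lie in $xS$. Viewing $t$ as a scalar matrix in $A=M_f(B)$, we get
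$$\bar A:=A/tA\cong M_f(\mathbb C[[y]])^k,\qquad v=y^{e'}.$$
Multiplication by $t^{e-1}$ embeds $\bar M:=M/tM$ into $M/uM$ as an $R$-module, so $\bar M$ has no $v$-torsion. Hence $\bar M$ is a direct sum of copies of the $k$ column modules $\mathbb C[[y]]^f$. Their multiplicities can be read off from $\bar M[1/v]=\bar M_{(u)}$.

The prime $(u)\subset R$ lies over a point of $X$ of codimension at most one. By (F1), $M_{(u)}\cong A_{(u)}^r$. So $\bar M$ has the same multiplicities as $\bar A^r$, that is, $\bar M\cong\bar A^r$.

Since $t^e=u$, Nakayama's lemma shows that $r$ elements generate $M$ over $A$. Thus $r$ elements generate $F(p)$ over $\mathcal A(p)$, and they lift to a surjection $\mathcal A^r\to F$ near $p$. Both sides are vector bundles of rank $rn^2$, so this is an isomorphism. ∎

**Lemma 3.** *The sheaf $\mathcal B=\mathcal End_{\mathcal A}(E)$ satisfies $H^2(X,\mathcal B)=0$.*

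*Proof.* Otherwise Serre duality gives a nonzero $\mathcal O_X$-linear map $s\colon\mathcal B\to\omega_X$. As $\mathcal B_\eta\cong\mathcal A_\eta^{\mathrm{op}}$ is a division algebra, the form $(a,b)\mapsto s(ab)$ on $\mathcal B_\eta$ is nondegenerate. So is the reduced trace form. Hence
$$\sigma=\frac{\det\big(s(b_ib_j)\big)}{\det\big(\operatorname{trd}(b_ib_j)\big)}$$
is a nonzero rational section of $\omega_X^{\otimes n^2}$, independent of the choice of a $\mathbb C(X)$-basis $b_1,\dots,b_{n^2}$ of $\mathcal B_\eta$.

At a point $\xi$ of codimension one, take the $b_i$ to be an $\mathcal O_{X,\xi}$-basis of $\mathcal B_\xi$. Then the numerator is regular. By (F1) we have $\mathcal B_\xi\cong\mathcal A_\xi^{\mathrm{op}}$, so the denominator is the discriminant of $\mathcal A_\xi$.

The discriminant of $\mathcal A$ is a unit outside $D$. At a general point of $C_i$, the model $A\subset M_n(R)$ has an $R$-basis obtained from the matrix units by multiplying $f^2e(e-1)/2$ of them by $u$. So the discriminant vanishes along $C_i$ to order $f^2e(e-1)=n^2(1-1/e_i)$.

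Therefore $\operatorname{div}(\sigma)+n^2\sum_i(1-1/e_i)C_i\ge0$. This divisor has class $n^2K_{\mathcal A}$, which contradicts $K_{\mathcal A}\cdot H<0$. ∎

**Lemma 4.** *Let $P$ be a locally free $\mathcal A$-module of rank $r+1\geq 2$, and let $V\to X$ be the total space of the vector bundle $P^{\oplus r}$. Let $\Delta\subset V$ be the closed set of all $(p;w_1,\dots,w_r)$ for which*
$$\mathcal A(p)^r\to P(p),\qquad (a_i)\mapsto\textstyle\sum a_iw_i,$$
*is not injective. Then $\Delta$ has codimension at least $3$ in $V$.*

*Proof.* Fix $p$, put $\Lambda=\mathcal A(p)$, and write $\Lambda/\operatorname{rad}\Lambda=\prod_jM_{d_j}(\mathbb C)$. After choosing a basis of $P(p)$, the fibre $V_p$ is the space of $r\times(r+1)$ matrices $w$ over $\Lambda$, and the map above is $a\mapsto aw$.

Reduction modulo the radical is a linear surjection. It sends $w$ to a tuple of complex matrices of sizes $rd_j\times(r+1)d_j$. If all of these have maximal rank, then $w$ has a right inverse modulo the radical. It then has a right inverse over $\Lambda$, so $w\notin\Delta$.

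For $a\le b$, the complex $a\times b$ matrices of rank less than $a$ have codimension $b-a+1$. Hence
$$\operatorname{codim}(\Delta_p,V_p)\ \ge\ 1+\min_j d_j .$$
For $p\notin D$ we have $\Lambda\cong M_n(\mathbb C)$, and this bound is $n+1\ge3$. For $p\in D$ the bound is at least $2$, and $D$ has codimension one in $X$. ∎

## 4. Proof of Theorem 1

Choose a line bundle $L$ such that $E\otimes L$ is globally generated and $H^1(E\otimes L)=0$. For some $r\ge1$ we obtain an exact sequence of $\mathcal A$-modules
$$0\to G\to P\to E\to0,\qquad P=(\mathcal A\otimes L^{-1})^{r+1}.\tag{2}$$
By (F2), $G$ is locally free over $\mathcal O_X$. By Lemma 2, it is locally free of rank $r$ over $\mathcal A$. We will deform $G$ inside $P$.

### Step 1. The sheaf $N=\mathcal Hom_{\mathcal A}(G,E)$ is globally generated, and $H^1(N)=0$.

Applying $\mathcal Hom_{\mathcal A}(-,E)$ to (2) gives an exact sequence
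$$0\to\mathcal End_{\mathcal A}(E)\to(E\otimes L)^{r+1}\to N.$$
Let $I\subset N$ be the image of the last map. It is globally generated, and $H^1(I)=0$ by Lemma 3 and the choice of $L$.

By (F2) and Lemma 2, the sequence (2) splits locally outside a finite set. So $N/I$ has finite support, and it too is globally generated with vanishing $H^1$. An extension of two globally generated sheaves with vanishing $H^1$ has both properties, which proves the claim.

### Step 2. The Quot scheme is smooth at (2).

The $\mathcal A$-module quotients of $P$ with the Hilbert polynomial of $E$ form a closed subscheme of Grothendieck's Quot scheme. Let $Q$ be its open subscheme of torsion-free quotients, and let $o\in Q$ be the point given by (2). On $X\times Q$ we have the universal sequence
$$0\to\mathcal G\to P_Q\to\mathcal E\to0 .$$
Each $\mathcal G_q$ is locally free of rank $r$ over $\mathcal A$, for the same reason as $G$. By (F3), $\mathcal G$ is locally free over the pullback of $\mathcal A$.

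We recall the usual deformation argument, because Step 3 uses its explicit form. Let $T'\to T$ be a surjection of local Artin $\mathbb C$-algebras with residue field $\mathbb C$ and one-dimensional kernel $\mathbb C\varepsilon$. Let $G_T\subset P\otimes T$ be a $T$-point of $Q$ centred at $o$.

Take a local basis of $G_T$ and lift it arbitrarily to sections $g_1',\dots,g_r'$ of $P\otimes T'$. By (F3), these sections span a local lift of $G_T$ with $T'$-flat quotient, and every local lift arises in this way. Any other choice of sections has the form $g_i'+\varepsilon\tilde w_i$ with $\tilde w_i\in P$. It spans the same submodule exactly when all $\tilde w_i$ lie in $G$. Thus the local lifts form a torsor under
$$\mathcal Hom_{\mathcal A}(G,P)/\mathcal Hom_{\mathcal A}(G,G)=N.$$
Since $H^1(N)=0$, a global lift exists. So $Q$ is smooth at $o$, and we shrink $Q$ to a smooth irreducible neighbourhood of $o$.

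Taking $T=\mathbb C$ describes the tangent space:

> $(\ast)$ We have $T_oQ=H^0(N)$. Let $h\in H^0(N)$, let $g_1,\dots,g_r$ be a local basis of $G$, and let $\tilde w_i\in P$ be any local lifts of $h(g_i)\in E$. Then the sections $g_i+\varepsilon\tilde w_i$ are a local basis of the first-order deformation of $G$ given by $h$.

### Step 3. Transversality.

Let $W$ be the variety of triples $(p,q,\gamma)$, where $(p,q)\in X\times Q$ and $\gamma=(\gamma_1,\dots,\gamma_r)$ is an $\mathcal A(p)$-basis of $\mathcal G_q(p)$. It is open in the total space of $\mathcal G^{\oplus r}$, and the projection $\pi\colon W\to X\times Q$ is smooth and surjective.

Let $V$ be as in Lemma 4. Sending the $\gamma_i$ to their images in $P(p)$ defines a morphism over $X$,
$$\Phi\colon W\to V .$$

**Claim.** *$\Phi$ is smooth at every point $z=(p,o,\gamma)$.*

Both $W$ and $V$ are smooth over $X$. It therefore suffices to show that the image of $d\Phi_z$ contains every vertical tangent vector $(w_1,\dots,w_r)\in P(p)^r$.

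Extend $\gamma$ to a basis $g_1,\dots,g_r$ of $G$ near $p$. This identifies $N(p)$ with $E(p)^r$. Since $N$ is globally generated, there is an $h\in H^0(N)$ such that $h(g_i)$ and $w_i$ have the same image in $E(p)$ for all $i$.

Lift $h(g_i)$ to a local section $\tilde w_i$ of $P$. The sequence $G(p)\to P(p)\to E(p)$ is exact, so after adding a local section of $G$ we may assume that $\tilde w_i(p)=w_i$.

By $(\ast)$, the constant point $p$, the deformation $h$, and the value at $p$ of the basis $(g_i+\varepsilon\tilde w_i)$ define a tangent vector to $W$ at $z$. Its image under $d\Phi_z$ is $(w_1,\dots,w_r)$. This proves the claim.

### Step 4. The dimension count.

Let $W^\circ\subset W$ be the open set on which $\Phi$ is smooth. By Step 3, the open set $\pi(W^\circ)$ contains $X\times\{o\}$. Since $X$ is proper, we may shrink $Q$ so that $\pi(W^\circ)=X\times Q$.

Let $Z\subset X\times Q$ be the closed set where the map of vector bundles $\mathcal G\to P_Q$ is not injective on the fibre. By construction,
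$$\pi^{-1}(Z)=\Phi^{-1}(\Delta).$$
On $W^\circ$ both $\pi$ and $\Phi$ are smooth, and $\pi$ is surjective. So Lemma 4 shows that $Z$ has codimension at least $3$ in $X\times Q$. Hence
$$\dim Z\le(2+\dim Q)-3<\dim Q,$$
and the image of $Z$ in $Q$ is a proper closed subset.

For $q$ outside this subset, $\mathcal G_q\to P$ is injective on every fibre, so $\mathcal E_q$ is locally free over $\mathcal O_X$. By Lemma 2, $\mathcal E_q$ is locally free of rank one over $\mathcal A$. Since $\mathcal E_o=E$, this proves Theorem 1. ∎

**Remark.** The hypothesis $K_{\mathcal A}\cdot H<0$ was used only in Lemma 3. So the conclusion of Theorem 1 holds for any terminal order $\mathcal A\ne\mathcal O_X$ and any torsion-free module $E$ of rank one with $H^2(X,\mathcal End_{\mathcal A}(E))=0$.

## References

[A] I. V. Artamkin, *Deforming torsion-free sheaves on an algebraic surface*, Math. USSR-Izv. 36 (1991), 449–485.

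[CI] D. Chan and C. Ingalls, *The minimal model program for orders over surfaces*, Invent. Math. 161 (2005), 427–452.

[EL] G. Ellingsrud and M. Lehn, *Irreducibility of the punctual quotient scheme of a surface*, Ark. Mat. 37 (1999), 245–254.

[HL] D. Huybrechts and M. Lehn, *The Geometry of Moduli Spaces of Sheaves*, 2nd ed., Cambridge University Press, 2010.

[HR] N. Hoffmann and F. Reede, *Torsion-free rank one sheaves over del Pezzo orders*, arXiv:1603.03324.

[HS] N. Hoffmann and U. Stuhler, *Moduli schemes of generically simple Azumaya modules*, Doc. Math. 10 (2005), 369–389.

[K] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer, 1996.

[LP] J. Le Potier, *Lectures on Vector Bundles*, Cambridge University Press, 1997.

[R1] F. Reede, *Rank one sheaves over quaternion algebras on Enriques surfaces*, arXiv:1909.03867.

[R2] F. Reede, *Picard schemes of noncommutative bielliptic surfaces*, arXiv:2204.13646.

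[Re] I. Reiner, *Maximal Orders*, Academic Press, 1975.
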